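\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Qb{\overline{\mathbb{Q}}}
\def\Gm{\mathbb{G}_{\rm m}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\begin{Large}
\centerline{\bf Schanuel's inequality for explicit irrational powers}
\end{Large}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

\begin{small}
Bays, Kirby and Wilkie (2010) proved the analogue of Schanuel's conjecture
for the power $y\mapsto y^\lambda$, for all $\lambda$ outside a countable set.
We solve the problem of giving such an exponent explicitly.
We show that if $z_1,\dots,z_n\in\C$ are linearly independent over $\Q$
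and $\lambda$ is a real irrational number, then either
$$
{\rm trdeg}\,\Q(\lambda,e^{z_1},\dots,e^{z_n},e^{\lambda z_1},\dots,e^{\lambda z_n})\ge n+1,
$$
or $|\lambda-p/q|>\exp(-Cq^n\log q)$ for some $C$ and all $p/q$ with $q\ge2$.
Thus the first inequality always holds for
$\lambda=2^{-3}+2^{-3!}+2^{-(3!)!}+\cdots$.
We extend the result to several exponents and to semiabelian varieties.
This gives an explicit uncountable field of exponents for which
Schanuel's inequality for powers and Shapiro's conjecture are both true.
\end{small}

\vskip1cm

{\bf 1. The theorem of Bays, Kirby and Wilkie.}\,\,
Let $K$ be a subfield of $\C$ and let ${\bf z}=(z_1,\dots,z_n)\in\C^n$.
We write $\dim_K{\bf z}$ for the dimension of $Kz_1+\dots+Kz_n$ over $K$,
and $\td_K({\bf z})$ for the transcendence degree of $K({\bf z})$ over $K$.
We put $e^{\bf z}=(e^{z_1},\dots,e^{z_n})$. Schanuel's conjecture asserts that
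\begin{equation}\label{sch}
\td_\Q({\bf z},e^{\bf z})\ge\dim_\Q{\bf z}.
\end{equation}
Its analogue for powers with exponents in $K$ goes back to
B.~Zilber \cite{Z1,Z2}. We consider it in the form
\begin{equation}\label{pow}
\td_K(e^{\bf z})\ge\dim_\Q{\bf z}-\dim_K{\bf z}.
\end{equation}
For $K=\Q(\lambda)$ with $\lambda$ transcendental, the basic special case is
\begin{equation}\label{one}
\td_\Q(\lambda,e^{\bf z},e^{\lambda{\bf z}})\ge n+1
\qquad\text{whenever}\quad\dim_\Q{\bf z}=n.
\end{equation}
Conjecture (\ref{sch}) implies (\ref{pow}) with a loss equal to the
transcendence degree of $K$. Some exponents really are exceptional:
(\ref{one}) fails for $\lambda=\log3/\log2$ and ${\bf z}=(\log2)$.

A complex number is {\it exponentially algebraic} if it is a coordinate of a
nonsingular solution of a system of $N$ equations $P_i({\bf x},e^{\bf x})=0$
in $N$ unknowns, where the $P_i$ are integer polynomials.
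There are countably many such numbers. All other numbers are
{\it exponentially transcendental}.

\medskip
{\bf Theorem A.} (M.~Bays, J.~Kirby, A.~Wilkie \cite{BKW})\,\,
{\it Let $\lambda$ be exponentially transcendental. Then

{\rm (i)} inequality {\rm(\ref{one})} holds if $e^{z_1},\dots,e^{z_n}$ are
multiplicatively independent;

{\rm (ii)} inequality {\rm(\ref{pow})} holds for $K=\Q(\lambda)$ and every
${\bf z}$ that has $2\pi i$ among its coordinates.}
\medskip

Part (ii) is proved in \cite{BKW} for several exponents as well.
These inequalities are the arithmetic input in the model theory of power
functions. For the complex field see \cite{Z2,GK}. For the real field there is
the following result.

\medskip
{\bf Theorem B.} (G.~Jones, T.~Servi \cite{JS})\,\,
{\it If $\lambda\in\R$ is not definable without parameters in the real
exponential field, then the theory of the real field with the function
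$x^\lambda$ is decidable relative to an oracle for $\lambda$.
There exist computable numbers $\lambda$ of this kind.}
\medskip

The computable numbers in Theorem B come from a diagonal construction.
So the situation resembles Cantor's proof that transcendental numbers exist,
with no counterpart of Liouville's theorem.
As far as we know, no irrational $\lambda$ given by an elementary series or
continued fraction was known to satisfy (\ref{one}) for all ${\bf z}$.
The Gelfond--Schneider method does not provide one:
for the two exponents $1,\lambda$, the bounds of G.~Diaz \cite{D} do not
grow with $n$.

Very good approximations have long been used to prove algebraic independence.
W.~D.~Brownawell and M.~Waldschmidt \cite{BW} treated algebraic powers of a
well approximable base.
K.~Senthil Kumar, R.~Thangadurai and M.~Waldschmidt \cite{STW} showed that
uncountably many tuples of Liouville numbers satisfy (\ref{sch}).
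The work closest to ours in method is that of A.~Wilkie \cite{W2}.
He proved an inequality like (\ref{sch}), with the exponential function
replaced by an entire function that is extremely well approximated by
polynomials with rational coefficients.

We shall need two more known results. The first is due to J.~Ax, in \cite{A1}
for tori and in \cite{A2} in general; see also \cite{K}.
The second is used only for Corollary~3.

\medskip
{\bf Theorem C.} (J.~Ax)\,\,
{\it Let $H$ be a complex semiabelian variety with Lie algebra $\fh$.
Let $Y$ be a connected complex manifold and $x:Y\to\fh$ a holomorphic map.
Suppose that $x(Y)$ lies in no translate of the Lie algebra of a proper
algebraic subgroup of $H$. Then, in the field of meromorphic functions on $Y$,
$$
\td_\C(x,\exp x)\ge\dim H+\rk dx,
$$
where $\rk dx$ is the generic rank of the differential of $x$.}

\medskip
{\bf Theorem D.} (M.~Laurent \cite{L})\,\,
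{\it Let $V\subset\Gm^n$ be a closed complex subvariety and let
$\Gamma\subset(\C^\times)^n$ be a subgroup of finite rank.
Then $V\cap\Gamma$ is covered by finitely many cosets of subtori,
each contained in $V$.}

\bigskip
{\bf 2. The results.}
\medskip

Our first theorem is a Liouville inequality for the exceptional exponents.

\medskip
{\bf Theorem 1.}\,\,{\it Let $\lambda$ be a real irrational number.
Suppose that
$$
\td_\Q(\lambda,e^{z_1},\dots,e^{z_n},e^{\lambda z_1},\dots,e^{\lambda z_n})\le n
$$
for some complex numbers $z_1,\dots,z_n$ $(n\ge1)$ linearly independent
over $\Q$. Then there is $C>0$ such that
\begin{equation}\label{meas}
\left|\lambda-\frac pq\right|>\exp(-Cq^n\log q)
\qquad\text{for all }p,q\in\Z,\ q\ge2.
\end{equation}}

So (\ref{one}) holds for every ${\bf z}\in\C^n$ as soon as the denominators
$q_\nu$ of the convergents to $\lambda$ satisfy
$\limsup\,\log q_{\nu+1}/(q_\nu^n\log q_\nu)=\infty$.

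To treat several exponents we need a definition.
We call $\lambda\in\R^r\setminus\Q^r$ {\it rapidly approximable} if there
are integers $q_\nu\to\infty$ and points $a_\nu\in q_\nu^{-1}\Z^r$ such that
\begin{equation}\label{rapid}
q_\nu^{-N}\log|\lambda-a_\nu|\longrightarrow-\infty
\qquad\text{for every }N\ge1.
\end{equation}
Fix such a sequence. Let $d$ be the least dimension of a germ of a complex
analytic set at $\lambda$ that contains $a_\nu$ for infinitely many $\nu$.
Since $a_\nu\ne\lambda$, we have $1\le d\le r$.

Let $G\ne0$ be a semiabelian variety over $\Qb$ and let $\fg$ be the Lie
algebra of $G(\C)$. Endomorphisms of $G$ act on $\fg$, and so does
${\rm End}(G)\otimes\Q(\lambda)$. The transcendence degree of a point of
$G(\C)$ is computed in any affine chart defined over $\Qb$.

\medskip
{\bf Theorem 2.}\,\,{\it Let $\lambda\in\R^r$ be rapidly approximable and let
$\varphi\in{\rm End}(G)\otimes\Q(\lambda)$.
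Suppose that ${\bf z}\in\fg$ satisfies $\varphi\,{\bf z}=0$ and does not lie
in the Lie algebra of a proper algebraic subgroup of $G$. Then
$$
\td_\Q(\lambda,\exp{\bf z})\ge\rk\varphi+d,
$$
where $\rk\varphi$ is the rank of $\varphi$ on $\fg$.}
\medskip

For the explicit example, put $\ell_1=3$, $\ell_{\nu+1}=\ell_\nu!$ and
$$
\lambda_u=\sum_{\nu=1}^\infty2^{-\lfloor\ell_\nu^{\,u}\rfloor}\quad(0<u\le1),
\qquad
K_*=\Q(\lambda_u:\ 0<u\le1).
$$

\medskip
{\bf Corollary 1.}\,\,{\it Let $K=\Q(\lambda)$ for a rapidly approximable real
number $\lambda$, or let $K=K_*$.
Then {\rm(\ref{pow})} holds for all $n$ and all ${\bf z}\in\C^n$.}

\medskip
{\bf Corollary 2.}\,\,{\it Let $z_1,\dots,z_n\in\C$ $(n\ge2)$ be linearly
independent over $\Q$. If $(z_2/z_1,\dots,z_n/z_1)$ is rapidly approximable,
then Schanuel's conjecture {\rm(\ref{sch})} holds for ${\bf z}$.}
\medskip

An {\it exponential sum} is a function $\sum_j c_je^{\mu_jx}$ with finitely
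many terms. H.~S.~Shapiro \cite{S} conjectured that two exponential sums with
infinitely many common zeros have a common divisor, in the ring of exponential
sums, with infinitely many zeros.
This is known if one of the sums has commensurable frequencies $\mu_j$
\cite{PT}, and in general it follows from Schanuel's conjecture \cite{DMT}.

\medskip
{\bf Corollary 3.}\,\,{\it Let $K$ be as in Corollary~1.
Then Shapiro's conjecture holds for all exponential sums with frequencies
in $K$ and arbitrary complex coefficients.}

\medskip
{\bf Remark 1.} The bound (\ref{one}) cannot be increased:
take for the $z_j$ the logarithms of distinct primes.

\medskip
{\bf Remark 2.} In Theorem 2 one cannot replace $d$ by $\td_\Q(\lambda)$.
The rational points $(p/q,u^q,u^p)$, $u\in\Q$, are dense on the non-algebraic
surface $s_3=s_2^{s_1}$, $1<s_1,s_2<2$.
By Baire's theorem this surface contains a rapidly approximable point
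$(\alpha,\beta,\gamma)$ with algebraically independent coordinates.
Then (\ref{pow}) fails for $K=\Q(\alpha,\beta,\gamma)$ and
${\bf z}=(\log\beta,\log\gamma)$.

\medskip
{\bf Remark 3.} Let $\wp$ be a Weierstrass function with algebraic invariants,
let $\lambda\in\R$ be rapidly approximable and let $x\in\C^\times$.
Theorem 2, applied to a power of the elliptic curve, shows that at least $n+1$
of the numbers $\lambda,\wp(x),\wp(\lambda x),\dots,\wp(\lambda^nx)$
are finite and algebraically independent.

\medskip
{\bf Remark 4.} Corollary 2 covers triples that are very singular in
Khintchine's sense. Let $\dim_\Q(z_1,z_2,z_3)=3$. Suppose that for each $N$ and
all large $T$ there is ${\bf m}\in\Z^3$ with $0<|{\bf m}|\le T$ and
$|{\bf m}\cdot{\bf z}|\le\exp(-T^N)$.
Two consecutive best approximations ${\bf m}_\nu,{\bf m}_{\nu+1}$ are linearly
independent, and for large $\nu$ both satisfy
$|{\bf m}\cdot{\bf z}|\le\exp(-(|{\bf m}_{\nu+1}|-1)^N)$.
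Their vector product ${\bf p}$ satisfies
${\bf p}\times{\bf z}=({\bf m}_\nu\cdot{\bf z})\,{\bf m}_{\nu+1}
-({\bf m}_{\nu+1}\cdot{\bf z})\,{\bf m}_\nu$.
So (\ref{rapid}) holds with $a_\nu=(p_2/p_1,p_3/p_1)$.

\medskip
{\bf Remark 5.} Our condition is much stronger than the usual Liouville
condition, and it does not cover $\sum2^{-\nu!}$.
We do not prove that rapidly approximable numbers are exponentially
transcendental. Our proof gives no value for the constant $C$ in (\ref{meas}).

\medskip
The proofs run as follows. We let the exponent vary and follow the given point
by the implicit function theorem (Section 4). At a rational exponent the point
becomes algebraic. The inequality of Section 3 then shows that all its
algebraic relations survive at the exponents $a_\nu$ (Section 5).
Hence they hold along an analytic family, to which Theorem C applies
(Section 6).

\bigskip
{\bf 3. Liouville's inequality for a system of equations.}
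\medskip

Let $\theta\in\C$ be an algebraic integer of degree $h$.
For $c\in\Z[\theta]$, let $\|c\|$ be the operator norm of multiplication by $c$
with respect to the $\ell^1$-norm in the basis $1,\theta,\dots,\theta^{h-1}$.
The coordinates of $c$ in this basis are at most $\|c\|$ in absolute value.
The {\it length} of a polynomial over $\Z[\theta]$ is the sum of the norms of
its coefficients. It is submultiplicative.

Estimates like the next one follow from the arithmetic B\'ezout theorem
(see \cite{KPS}). We give a direct proof by the classical dependence argument
of Perron.

\medskip
{\bf Lemma 1.}\,\,{\it Let $f_1,\dots,f_N,g\in\Z[\theta][X_1,\dots,X_N]$ have
degrees at most $D$ and lengths at most $L$, where $D,L$ are positive integers.
Let $x\in\C^N$ be a common zero of $f_1,\dots,f_N$ at which their Jacobian is
not zero. Then either $g(x)=0$ or
$$
\log|g(x)|\ge-3h(N+1)(9D)^N\log(2L).
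$$}

Proof. Put $E=2h(9D)^N$. We look for a nonzero polynomial
$A\in\Z[Y_1,\dots,Y_N,Z]$, of degree less than $E$ in each variable, such that
$A(f_1,\dots,f_N,g)=0$ identically. There are $E^{N+1}$ unknown coefficients.
Each monomial in $f_1,\dots,f_N,g$ that occurs has degree at most $2NDE$ and
length at most $L^{(N+1)E}$. So the number of linear equations over $\Z$ is at
most
$$
h\binom{2NDE+N}{N}\le h\bigl(e(2DE+1)\bigr)^N\le h(9DE)^N=\tfrac12E^{N+1}.
$$
By Siegel's lemma there is a solution $A\ne0$ with coefficients bounded by
$$
E^{N+1}L^{(N+1)E}\le(2L)^{(N+1)E}=:B.
$$

The functions $Y_i=f_i$ are local coordinates at $x$.
In these coordinates $g=\gamma(Y)$, where $\gamma$ is holomorphic and
$\gamma(0)=g(x)$. Write $A=\sum_\beta Y^\beta A_\beta(Z)$, and choose a
multi-index $\alpha$ of least total degree with $A_\alpha\ne0$.
The coefficient of $Y^\alpha$ in the zero series
$\sum_\beta Y^\beta A_\beta(\gamma(Y))$ is $A_\alpha(g(x))$.
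Thus $g(x)$ is a root of a nonzero integer polynomial with coefficients bounded
by $B$. If $g(x)\ne0$, then $|g(x)|\ge1/(2B)$, and the lemma follows.~$\Box$

\bigskip
{\bf 4. Variation of the exponent.}
\medskip

We treat both theorems together. In each case we define polynomial maps
$v_1,\dots,v_k:\C^r\to\fg$ and a linear map $\Phi(s)$ on $\fg$ that depends
polynomially on $s\in\C^r$. All of them are defined over $\Qb$, and
$v_1(\lambda),\dots,v_k(\lambda)$ is a basis of $\ker\Phi(\lambda)$. We put
$$
w(s,\zeta)=\zeta_1v_1(s)+\dots+\zeta_kv_k(s),\qquad\zeta\in\C^k,
$$
and the point under study is ${\bf z}=w(\lambda,\zeta^0)$.

\medskip
{\bf Case I} (Theorem 1). Suppose that (\ref{meas}) fails for every $C$.
As $\lambda$ is irrational, there are fractions $a_\nu=p_\nu/q_\nu$ with
$q_\nu\to\infty$ and
\begin{equation}\label{fail}
\frac{\log|\lambda-a_\nu|}{q_\nu^n\log q_\nu}\longrightarrow-\infty.
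\end{equation}
Here $r=d=1$. We take $G=\Gm^{2n}$, $\fg=\C^n\times\C^n$, $k=n$ and
$$
w(s,\zeta)=(\zeta,s\zeta),\qquad\zeta^0=(z_1,\dots,z_n),\qquad
\Phi(s)(x,x')=x'-sx\in\C^n.
$$

{\bf Case II} (Theorem 2). After multiplying $\varphi$ by a nonzero scalar we
have $\varphi=\Phi(\lambda)$, where
$$
\Phi(s)=\sum_i\pi_i(s)\,\varepsilon_i,\qquad
\pi_i\in\Z[s],\quad\varepsilon_i\in{\rm End}(G).
$$
The kernel of $\varphi$ has a basis with coordinates in $\Qb[\lambda]$.
We lift it to polynomial vectors $v_1(s),\dots,v_k(s)$, and we let $\zeta^0$ be
the coordinate vector of ${\bf z}$ in this basis.

\medskip
Choose an affine open set $U\subset G$, defined over $\Qb$, that contains
$\exp{\bf z}$. Embed it as a closed subvariety of $\mathbb{A}^b$, with
coordinates $X_1,\dots,X_b$. In Case I we take $U=G$.
Let $R=\Qb[s]\otimes\Qb[U]$. For $g\in R$ put
$$
g^*(s,\zeta)=g\bigl(s,\exp w(s,\zeta)\bigr).
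$$
The prime ideal $\fp=\{g\in R:\ g^*(\lambda,\zeta^0)=0\}$ defines a variety of
dimension
$$
t=\td_\Q(\lambda,\exp{\bf z}).
$$
The invariant vector field $v_l(s)$ on $G$ gives a derivation $\partial_l$ of
$R$ over $\Qb[s]$, and $(\partial_lg)^*=\partial g^*/\partial\zeta_l$.
By the {\it gradient} of $g$ we mean the vector
$\bigl((\partial_lg)^*(\lambda,\zeta^0)\bigr)_{1\le l\le k}$.

Choose $f_1,\dots,f_m\in\fp$ whose gradients form a basis of the space spanned
by the gradients of all elements of $\fp$.
The map $\zeta\mapsto\exp w(\lambda,\zeta)$ is an immersion, so the gradients
of $X_1,\dots,X_b$ span $\C^k$. Hence we can choose $f_{m+1},\dots,f_k$ among
the $X_j$ so that
$$
J=\det(\partial_lf_i)_{1\le i,l\le k}\notin\fp.
$$
Let $\xi^0\in\C^{k-m}$ be the value of $(f_{m+1}^*,\dots,f_k^*)$ at
$(\lambda,\zeta^0)$. By the implicit function theorem there are polydiscs
$\Delta\ni\lambda$, $\Delta'\ni\xi^0$ and a holomorphic map $\zeta(s,\xi)$ on
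$\Delta\times\Delta'$, with $\zeta(\lambda,\xi^0)=\zeta^0$, along which
$\exp w\in U$ and
\begin{equation}\label{sys}
f_1^*=\dots=f_m^*=0,\qquad f_{m+i}^*=\xi_i\quad(1\le i\le k-m),\qquad J^*\ne0.
\end{equation}
If $m=k$, then $\Delta'$ is a point. For $g\in R[1/J]$ we write
$\tilde g(s,\xi)=g^*(s,\zeta(s,\xi))$.

The next lemma uses a standard argument for rings of functions closed under
differentiation; compare \cite{W1}.

\medskip
{\bf Lemma 2.}\,\,{\it If $g\in\fp$ and $\xi\in\Delta'$, then
$\tilde g(\lambda,\xi)=0$. In particular, for fixed $g$ and $\xi$,
\begin{equation}\label{small}
|\tilde g(a_\nu,\xi)|\ll|\lambda-a_\nu|.
\end{equation}}

Proof. By Cramer's rule there are linear combinations
$\delta_1,\dots,\delta_k$ of the $\partial_l$, with coefficients in $R[1/J]$,
such that $\delta_if_j$ equals $1$ for $i=j$ and $0$ otherwise.
For fixed $s$ they are the coordinate vector fields of the coordinate system
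$f_1^*,\dots,f_k^*$. Therefore
$$
\frac{\partial\tilde g}{\partial\xi_i}=\widetilde{\delta_{m+i}\,g}
\qquad(g\in R[1/J]).
$$
The ideal $\fp R[1/J]$ consists of all elements of $R[1/J]$ that vanish at
$(\lambda,\zeta^0)$.
If $g\in\fp$, its gradient is a combination of the gradients of
$f_1,\dots,f_m$, so $\delta_{m+i}\,g$ vanishes at this point.
By the Leibniz rule, $\fp R[1/J]$ is stable under
$\delta_{m+1},\dots,\delta_k$.
Hence all Taylor coefficients of $\tilde g(\lambda,\cdot)$ at $\xi^0$ are
zero.~$\Box$

\bigskip
{\bf 5. Rational values of the exponent.}
\medskip

In this section we fix $g\in\fp$ and a point $\xi\in\Delta'$ with algebraic
coordinates. We take $\nu$ large and write $a=a_\nu$, $q=q_\nu$.
Implied constants do not depend on $\nu$.
We choose an algebraic integer $\theta$ such that $\Q(\theta)$ contains the
coordinates of $\xi$ and the coefficients of the finitely many fixed
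polynomials used below.

\medskip
{\bf Lemma 3.}\,\,{\it In Case I we have $\tilde g(a_\nu,\xi)=0$ for all large
$\nu$.}
\medskip

Proof. Let $a=p/q$ and introduce the local coordinates $u_l=e^{\zeta_l/q}$.
Then
$$
\exp w(a,\zeta)=(u_1^q,\dots,u_n^q,u_1^p,\dots,u_n^p).
$$
At $s=a$, the $n$ equations in (\ref{sys}) and the function $g^*$ become Laurent
polynomials in $u_1,\dots,u_n$.
Multiply them by $c_1q^{c_2}(u_1\cdots u_n)^{c_2q}$, with suitable fixed
positive integers $c_1,c_2$.
We obtain polynomials over $\Z[\theta]$ of degree $O(q)$ and length $q^{O(1)}$.

Let $u$ be the point corresponding to $\zeta(a,\xi)$.
It is a nonsingular solution of the $n$ equations, because $J^*\ne0$.
The numbers $|u_l|^q=|e^{\zeta_l(a,\xi)}|$ are bounded.
So by (\ref{small}) the polynomial obtained from $g^*$ has absolute value at
most $q^{O(1)}|\lambda-a|$ at $u$.
By Lemma 1 with $N=n$, this absolute value is either zero or at least
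$\exp(-O(q^n\log q))$.
For large $\nu$ the second possibility contradicts (\ref{fail}).~$\Box$

\medskip
{\bf Lemma 4.}\,\,{\it In Case II we have, for all large $\nu$,

{\rm (i)} $v_1(a_\nu),\dots,v_k(a_\nu)$ is a basis of $\ker\Phi(a_\nu)$;

{\rm (ii)} $\tilde g(a_\nu,\xi)=0$.}
\medskip

Proof. (i) The entries of $\Phi(s)v_l(s)$ are fixed polynomials over $\Qb$ that
vanish at $\lambda$. Their values at $a$ are $O(|\lambda-a|)$.
Taking norms to $\Q$ shows that a nonzero value would have modulus at least
$q^{-O(1)}$. So (\ref{rapid}) gives $\Phi(a)v_l(a)=0$.
Since $a$ is close to $\lambda$, the vectors $v_l(a)$ are independent and
$\rk\Phi(a)\ge\rk\Phi(\lambda)$. This proves (i).

(ii) For a fixed integer $c$, the map
$\psi=q^c\Phi(a)=\sum_in_i\varepsilon_i$ is an endomorphism of $G$, with
integers $|n_i|\le q^{O(1)}$. By (i), the point $P=\exp w(a,\zeta(a,\xi))$
satisfies $\psi(P)=0$. We express this condition by equations of bounded degree
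in $O(\log q)$ unknowns.

The binary expansions of the $|n_i|$ give endomorphisms
$\psi_0={\rm id},\psi_1,\dots,\psi_M=\psi$ with $M\ll\log q$, such that each
$\psi_\mu$ with $\mu\ge1$ is one of the $\pm\varepsilon_i$ or a sum of two
earlier terms, possibly equal. Put $P_\mu=\psi_\mu(P)$.

Fix a finite cover of $G$ by affine charts over $\Qb$, including $U$.
Consider the morphisms $\pm\varepsilon_i:G\to G$ and the addition
$G\times G\to G$. In given charts, each of them is expressed Zariski locally by
formulas $X'_j=A_j/B$, with polynomials $A_j,B$ and $B\ne0$.
By quasi-compactness, finitely many such formulas suffice for all points and
all choices of charts.

Choose a chart for each $P_\mu$, using $U$ for $P_0$.
Take the coordinates of $P_0,\dots,P_M$ as unknowns.
Their number is $N\ll\log q$. They satisfy the following equations:

\smallskip
{\bf (a)} fixed generators of the ideal of $U$ vanish at $P_0$;

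{\bf (b)} for each $\mu\ge1$, the equations $BX'_j-A_j=0$ that express $P_\mu$
through earlier points, where $B\ne0$ at those points;

{\bf (c)} the coordinates of $P_M$ are those of the origin of $G$;

{\bf (d)} $f_i(a,P_0)=0$ for $i\le m$, and $f_{m+i}(a,P_0)=\xi_i$ for
$i\le k-m$.
\smallskip

We claim that the Jacobian matrix of this system has rank $N$ at our solution.
A vector killed by the differentials of (a) and (b) has the form
$(y,d\psi_1y,\dots,d\psi_My)$, where $y$ is tangent to $G$ at $P$.
Identify this tangent space with $\fg$ by translation.
Then (c) gives $y\in\ker\Phi(a)$, so by (i) the vector $y$ is a combination of
the $v_l(a)$. Now (d) and $J^*\ne0$ give $y=0$. This proves the claim.

Select $N$ of the equations with independent differentials.
After multiplication by a positive integer of size $q^{O(1)}$, these equations
and the polynomial $g(a,X)$ have coefficients in $\Z[\theta]$, degree $O(1)$ and
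length $q^{O(1)}$. Since $N\ll\log q$, Lemma 1 shows that
$\tilde g(a,\xi)=g(a,P)$ is either zero or of modulus at least
$\exp(-q^{O(1)})$. By (\ref{small}) and (\ref{rapid}) it is zero for large
$\nu$.~$\Box$

\bigskip
{\bf 6. The analytic set through the approximations.}
\medskip

Take a germ $\Sigma$ at $\lambda$, of dimension $d$, that contains $a_\nu$ for
infinitely many $\nu$. We may assume that it is irreducible, and we discard the
other $a_\nu$. A holomorphic function that vanishes at $a_\nu$ for all large
$\nu$ vanishes on $\Sigma$: otherwise its zero set on $\Sigma$ would contradict
the minimality of $d$.

Represent $\Sigma$ by an irreducible analytic subset of a neighbourhood of
$\lambda$ in $\Delta$. Its regular part $\Sigma_{\rm reg}$ is then connected
and dense. In Case I we take $\Sigma=\Delta$.
For $g\in\fp$ and algebraic $\xi\in\Delta'$, Lemmas 3 and 4 show that
$\tilde g(\cdot,\xi)$ vanishes on $\Sigma$.
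Algebraic points are dense in $\Delta'$, so
\begin{equation}\label{id}
\tilde g=0\quad\text{on}\quad\Sigma\times\Delta'\qquad\text{for every }g\in\fp.
\end{equation}

We regard $s$ and $W=w(s,\zeta(s,\xi))$ as holomorphic maps on the connected
manifold $Y=\Sigma_{\rm reg}\times\Delta'$.
The entries of $\Phi(s)v_l(s)$ belong to $\fp$. So (\ref{id}) gives
\begin{equation}\label{two}
\td_\C(s,\exp W)\le t,\qquad\Phi(s)W=0.
\end{equation}
Let $H\subset G$ be a connected algebraic subgroup of least dimension whose Lie
algebra $\fh$ satisfies $W(Y)\subset{\bf z}+\fh$.
Let $\rho$ be the rank of the restriction of $\Phi(s)$ to $\fh$, computed over
the field $\C(s)$ of functions on $Y$.

The following count adapts the use of Ax's theorem in \cite{BKW}.

\medskip
{\bf Lemma 5.}\,\,{\it In both cases $t\ge\rho+d$.}
\medskip

Proof. The point ${\bf z}$ lies in the closure of $W(Y)$, so it belongs to
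every affine subspace that contains $W(Y)$.
By the minimality of $H$, Theorem C applies to $W-{\bf z}$ and gives
$$
\td_\C(W,\exp W)\ge\dim H+\rk dW.
$$
Adjoin $s_1,\dots,s_r$ one at a time. Whenever the rank of the differentials
increases, so does the transcendence degree. Hence
$$
\td_\C(s,W,\exp W)\ge\dim H+\rk d(s,W)\ge\dim H+d.
$$
On the other hand, by (\ref{two}) the vector $x=W-{\bf z}$ is a solution in
$\fh$ of the linear system $\Phi(s)x=-\Phi(s){\bf z}$.
This system has coefficients in $\C(s)$ and rank $\rho$.
So the transcendence degree of $\C(s,W)$ over $\C(s)$ is at most
$\dim H-\rho$. Together with (\ref{two}) this gives
$$
\td_\C(s,W,\exp W)\le t+\dim H-\rho.
$$
The lemma follows from the two bounds.~$\Box$

\bigskip
{\bf 7. Proof of Theorems 1 and 2.}
\medskip

Proof of Theorem 1. Suppose that (\ref{meas}) fails for every $C$, so that we
are in Case I. By hypothesis $t\le n$, and Lemma 5 gives $\rho<n$.
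The Lie algebra $\fh$ of a subtorus has a rational basis.
So there is a nonzero row ${\bf m}(s)\in\Q[s]^n$ such that
${\bf m}(s)\Phi(s)$ vanishes on $\fh$.
Apply this to $W-{\bf z}$, where ${\bf z}=(\zeta^0,\lambda\zeta^0)$.
By (\ref{two}),
$$
0={\bf m}(s)\,\Phi(s)(W-{\bf z})=(s-\lambda)\,{\bf m}(s)\cdot\zeta^0
\qquad(s\in\Delta).
$$
Thus every coefficient vector of the polynomial ${\bf m}(s)$ is a rational
linear relation between $z_1,\dots,z_n$. One of these vectors is nonzero,
which is a contradiction.~$\Box$

\medskip
Proof of Theorem 2. We are in Case II. By Lemma 5 it is enough to show that
$\rho\ge\rk\varphi$. Take $a=a_\nu\in\Sigma$ with $\nu$ large.
The vector $w(a,\zeta(a,\xi^0))$ lies in $\ker\Phi(a)$ by Lemma 4(i), and in
${\bf z}+\fh$ by continuity. Hence
$$
{\bf z}\in\fh+\ker\Phi(a).
$$
The right-hand side is the Lie algebra of the algebraic subgroup $H+\ker\psi$,
with $\psi$ as in the proof of Lemma 4.
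By the hypothesis on ${\bf z}$ it equals $\fg$.
So the restriction of $\Phi(a)$ to $\fh$ has the same rank as $\Phi(a)$, which
is $\rk\varphi$ by Lemma 4(i).
A minor that is nonzero at $a\in\Sigma$ does not vanish identically on
$\Sigma_{\rm reg}$. Therefore $\rho\ge\rk\varphi$.~$\Box$

\bigskip
{\bf 8. Proof of the corollaries.}
\medskip

{\bf Lemma 6.}\,\,{\it Let $0<u_1<\dots<u_r\le1$.
Then $(\lambda_{u_1},\dots,\lambda_{u_r})$ is rapidly approximable, with $d=r$
for the sequence of partial sums.}
\medskip

Proof. Let $a_\nu$ be the vector of the $\nu$-th partial sums, and let
$q_\nu=2^{\ell_\nu}$. The errors $\eta_{\nu,j}=\lambda_{u_j}-a_{\nu,j}$ are
positive, and
$$
-\log\eta_{\nu,j}\sim(\ell_\nu!)^{u_j}\log2\qquad(\nu\to\infty).
$$
This gives (\ref{rapid}). It also gives
$\log\eta_{\nu,j}/\log\eta_{\nu,j-1}\to\infty$ for $j\ge2$.

Let $F$ be a nonzero holomorphic germ at our point that depends only on
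$s_1,\dots,s_j$. We show by induction on $j$ that
$|F(a_\nu)|\ge\eta_{\nu,j}^{\,c}$ for some $c$ and all large $\nu$. Write
$$
F=(s_j-\lambda_{u_j})^\alpha
\bigl(F_1(s_1,\dots,s_{j-1})+O(|s_j-\lambda_{u_j}|)\bigr),\qquad F_1\ne0,
$$
where $F_1$ is a constant if $j=1$. By the induction hypothesis,
$|F_1(a_\nu)|\ge\eta_{\nu,j}^{1/2}$ for large $\nu$.
So $F_1$ dominates the error term, and the claim follows.
A germ of dimension less than $r$ lies in the zero set of some nonzero $F$.
Hence $d=r$.~$\Box$

\medskip
Proof of Corollaries 1 and 2. Let $\lambda\in\R^r$ be rapidly approximable and
let $K=\Q(\lambda)$. Let $z_1,\dots,z_n$ be linearly independent over $\Q$.
Then ${\bf z}$ does not lie in the Lie algebra of a proper algebraic subgroup
of $\Gm^n$. Take for $\varphi$ an $n\times n$ matrix over $K$ whose rows span
the $K$-linear relations between the $z_j$. Theorem 2 gives
\begin{equation}\label{tor}
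\td_\Q(\lambda,e^{\bf z})\ge n-\dim_K{\bf z}+d.
\end{equation}

For Corollary 2 take $\lambda=(z_2/z_1,\dots,z_n/z_1)$.
Then $\dim_K{\bf z}=1$ and $d\ge1$, so (\ref{sch}) follows.

In Corollary 1 we may assume $\dim_\Q{\bf z}=n$, since passing to a basis over
$\Q$ changes neither side of (\ref{pow}).
If $d=r$, then (\ref{tor}) implies (\ref{pow}), because $\td_\Q(\lambda)\le r$.
This covers $r=1$ and, by Lemma 6, every field
$\Q(\lambda_{u_1},\dots,\lambda_{u_r})$.
For a given ${\bf z}$, the numbers $\dim_K{\bf z}$ and $\td_K(e^{\bf z})$ are
the same for $K_*$ as for a large enough subfield of this form.~$\Box$

\medskip
Proof of Corollary 3. The deduction from (\ref{pow}) follows the approach of
Zilber \cite{Z1}. We may assume that both sums are nonzero.
Let $\mu=(\mu_1,\dots,\mu_n)\in K^n$ be a basis of the group generated by their
frequencies. The sums are $Q_1(e^{\mu x})$ and $Q_2(e^{\mu x})$ for Laurent
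polynomials $Q_1,Q_2$.
A common factor of $Q_1$ and $Q_2$ that is not a monomial gives a common divisor
with at least two terms, and such a sum has infinitely many zeros.
So we may assume that $V=\{Q_1=Q_2=0\}\subset\Gm^n$ has dimension at most
$n-2$. We must show that $e^{\mu x}\in V$ for only finitely many $x$.

Let $F$ be the field generated over $K$ by the coefficients of $Q_1,Q_2$.
For a finite-dimensional $\Q$-subspace $A\subset\C$ put
$e^A=\{e^\alpha:\alpha\in A\}$ and
$$
\sigma(A)=\td_F(e^A)+\dim_KKA-\dim_\Q A.
$$
By Corollary 1, the integers $\sigma(A)$ are at least $-\td_K(F)$.
Fix $A$ with $\sigma(A)$ minimal. Let $\Gamma$ be the group generated by
$(e^A)^n$ and the torsion points of $\Gm^n$. It has finite rank.

Suppose that $P=e^{\mu x}\in V$. The group
$\Lambda=\{{\bf m}\in\Z^n:\ ({\bf m}\cdot\mu)x\in A\}$ is a direct summand of
$\Z^n$, say of rank $n-\kappa$. The equations $X^{\bf m}=1$, ${\bf m}\in\Lambda$,
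define a subtorus $T$ of dimension $\kappa$.
Both $V$ and the coset $PT$ are defined over $F'=F(e^A)$. Hence
$$
\tau:=\td_{F'}(P)\le\dim(V\cap PT).
$$
The space $A'=A+\Q\mu_1x+\dots+\Q\mu_nx$ has dimension $\dim_\Q A+\kappa$.
So $\sigma(A')\ge\sigma(A)$ means that
$$
\tau+\dim_K(KA'/KA)\ge\kappa.
$$
If $x\notin KA$, then $\Lambda=0$ and we get $\tau\ge n-1>\dim V$, which is
impossible. Thus $KA'=KA$ and $\tau\ge\kappa$. It follows that $PT\subset V$.

The homomorphism ${\bf m}\mapsto({\bf m}\cdot\mu)x$ from $\Lambda$ to $A$
extends to $\Z^n$, so $PT$ contains a point of $(e^A)^n$.
Torsion points are Zariski dense in $T$.
Therefore $P$ lies in the Zariski closure of $V\cap\Gamma$.
By Theorem D, it lies in one of finitely many fixed cosets of subtori of
codimension at least two.

Finally, each of these cosets contains $e^{\mu x}$ for at most one $x$.
Indeed, suppose that $x\ne x'$ give points of the same coset.
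Then $({\bf m}\cdot\mu)(x-x')\in2\pi i\Z$ for two linearly independent vectors
${\bf m}\in\Z^n$. This contradicts the linear independence of
$\mu_1,\dots,\mu_n$ over $\Q$.~$\Box$

\end{document}
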